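# The Number of Isotopes and the Precision Needed to Identify Interfering 0νββ Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many isotopes, measured how precisely, identify the mechanisms of neutrinoless double-beta decay when several of them interfere and their identities, strengths and CP phases are all unknown. For Majorana neutrino exchange with the standard interpolating formula, consider two mass spectra that contain $k$ masses in all and alternate $g$ times. Any $2k-1-g$ isotopes with distinct mean neutrino momenta tell them apart. When the spread $\delta$ of these momenta is small, fewer do not. For disjoint spectra the required precision scales as $\delta^{2k-2-g}$, and we find the leading constant. For almost every table of matrix elements, $4s-2$ isotopes identify any $s$ active mechanisms in a finite catalog of any size, while $4s-3$ fail on an open set of tables. For generic nearly degenerate tables, the shares of the rate require a precision of order $\delta$, and the individual amplitudes require order $\delta^2$.

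## I. Introduction

An observation of neutrinoless double-beta decay (0νββ) would establish that neutrinos are Majorana particles [1], but it would not show what drives the decay. Nuclear matrix elements depend on both the mechanism and the nucleus, so a comparison of isotopes can supply that information.

Gehman and Elliott [2] asked how large and how precise such a program must be. By simulation they found that three results with about 20% total uncertainty, or four with about 40%, could select among a short list of models. They assumed that a single mechanism operates. However, sterile-neutrino, left-right and supersymmetric models each supply several amplitudes at once. This article answers the same question for interfering mechanisms of unknown identity, and proves both upper and lower bounds.

Section II defines the rates and matrix elements, and Section III reviews earlier work. Section IV states the assumptions and the two theorems. Section V proves them and tabulates the resulting requirements. Section VI discusses the consequences for the experimental program.

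## II. 0νββ Rates and Matrix Elements

### A. Interfering Mechanisms

Let $i=1,\dots,n$ label isotopes and let $a$ label mechanisms, with real matrix elements $M_{ia}$ and complex couplings $\eta_a$. After division by the phase-space factor, the rate is

$$
\gamma_i=\sum_{a,b}M_{ia}X_{ab}M_{ib},\qquad X_{ab}=\omega_{ab}\,\mathrm{Re}(\eta_a\eta_b^*). \tag{1}
$$

The real positive semidefinite matrix $\omega$ has unit diagonal and describes the overlap of the electron final states. The mechanisms are *coherent* if every $\omega_{ab}=1$, in which case $\gamma_i=|\sum_aM_{ia}\eta_a|^2$. Noninterfering mechanisms have $\omega_{ab}=0$.

A choice of couplings is called a *scenario*. Known factors that depend only on the isotope or only on the mechanism can be absorbed into $\gamma_i$ or $\eta_a$.

### B. Neutrino Exchange at Arbitrary Mass

For a Majorana neutrino of mass $\mu$, the interpolating formula [3–5] takes $M_i(\mu)\propto(p_i^2+\mu^2)^{-1}$, where $p_i$ is the mean neutrino momentum in isotope $i$. Set $p_0^2=p_{\min}p_{\max}$ and

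$$
t_i=\frac{p_i^2-p_0^2}{p_i^2+p_0^2},\qquad
\tau_a=\frac{p_0^2-\mu_a^2}{p_0^2+\mu_a^2},\qquad
\delta=\frac{p_{\max}-p_{\min}}{p_{\max}+p_{\min}} .
$$

Then $|t_i|\le\delta<1$ and, after rescaling,

$$
M_{ia}=\frac1{1+\tau_at_i}. \tag{2}
$$

We label masses by $\tau\in[-1,1]$. Light-neutrino exchange is $\tau=1$, heavy-neutrino exchange is $\tau=-1$, and sterile neutrinos of intermediate mass lie between. The rates are the values $\gamma(t_i)$ of one rational function. The *spectrum* of a scenario is the set of masses with nonzero coupling.

For $^{76}$Ge, $^{82}$Se, $^{100}$Mo, $^{116}$Cd, $^{130}$Te and $^{136}$Xe, the six isotopes of Ref. [2], Table I of Ref. [4] (Argonne potential, $g_A=1.269$) gives

$$p_i=163,\ 165,\ 174,\ 157,\ 180,\ 183\ \text{MeV},$$

so $\delta=0.076$. The widest range for any calculation compiled in Ref. [5] is 103–155 MeV, or $\delta=0.20$.

### C. General Catalogs

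For an arbitrary catalog of $N$ mechanisms, $M$ is any real $n\times N$ table. Calculated tables are often close to rank one [6]. We describe that regime by

$$
M_{ia}=1+\delta\,u_{ia},\qquad |u_{ia}|\le1. \tag{3}
$$

Let $\mathbf 1$ be the all-ones vector. The rate in a reference nucleus with $u=0$ is $\mathbf 1^TX\mathbf 1$, and we call $(X\mathbf 1)_a$ the *share* of mechanism $a$. The shares sum to the reference rate. For coherent mechanisms, a share exceeds half of that rate exactly when $|\eta_a|>|\sum_{b\ne a}\eta_b|$.

## III. Summary of Earlier Work

Deppisch and Päs [7] and Ref. [2] compared single mechanisms through rate ratios. Correlated nuclear uncertainties were included in Refs. [6, 8]. Gráf, Lindner and Scholer [9] extended the comparison to 32 effective operators, and Chen and Xiao [10] applied it to operators and specific models. Recent studies add positron modes [11] and electron tracking [12].

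Šimkovic, Vergados and Faessler [13] treated a few prescribed mechanisms with CP-conserving couplings. Faessler *et al.* [14] showed that three isotopes determine two *prescribed* interfering mechanisms. Meroni, Petcov and Šimkovic [15] found ranges of half-lives for which particular pairs can be told apart. Agostini, Deppisch and Van Goffrier [16] and Lisi, Marrone and Nath [17] gave two-mechanism forecasts for ton-scale experiments. We know of no earlier sharp isotope count or precision law for interfering mechanisms of unknown identity.

Mathematically, inverting Eq. (1) is a phase-retrieval problem. Our dimension count for general tables adapts that of Balan, Casazza and Edidin [18]. Wang and Xu [19] used such a count to show that $4s-2$ generic *complex* measurements determine an $s$-sparse vector. Evans and Lai [20] treated real measurements without sparsity. The generic upper bound is therefore expected. The new results are Theorem 1, the dependence on $\delta$ in Theorem 2, and the construction showing that the count is sharp.

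## IV. Multiple-Isotope Comparison

We make three assumptions:

1. Only total ground-state rates are measured.
2. The couplings are unconstrained. In particular, arbitrary phases and cancellations are allowed.
3. The overlaps $\omega_{ab}$ are the same in all isotopes.

Primes denote a second scenario, and $\Delta=\gamma-\gamma'$. We measure the separation of two hypotheses by $d$, the infimum of $\max_i|\Delta_i|$ over their scenarios.

If every rate is known to better than $d/2$, choosing the nearer hypothesis is always correct. Conversely, with independent Gaussian errors $\sigma$, no rule succeeds for all scenarios with probability above $\Phi(\sqrt n\,d/2\sigma)$, where $\Phi$ is the normal distribution function. Thus $d$ sets the required total uncertainty, experimental and theoretical combined.

**Theorem 1 (neutrino exchange).** *Assume Eq. (2) with distinct $t_i$. Let $S\neq S'$ be nonempty finite spectra and let $k=|S\cup S'|$. List in order the masses that belong to only one spectrum, and let $g$ be the number of times the list switches spectrum. Put*

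$$m=2k-2-g .$$

*(a) For any $\omega$ and any $m+1$ isotopes, no scenario with spectrum $S$ has the same rates as one with spectrum $S'$.*

*(b) If $\delta$ is small enough, depending on the $\tau_a$, then for any $m$ isotopes there are coherent scenarios with these spectra and identical rates.*

*(c) Let $S$ and $S'$ be disjoint, and let $t_i=\delta\xi_i$ with $n\ge m+1$ fixed distinct $\xi_i\in[-1,1]$. Over coherent scenarios normalized by $\gamma(0)=1$,*

$$
d=\big(\kappa\,E_m(\xi)+o(1)\big)\,\delta^{m}\qquad(\delta\to0). \tag{4}
$$

*Here $E_m(\xi)$ is the minimum of $\max_i|h(\xi_i)|$ over monic polynomials $h$ of degree $m$. The constant $\kappa$ is positive. It is the infimum of the modulus of the $t^m$ coefficient of $\Delta$ over normalized pairs with $\Delta=O(t^m)$.*

By Chebyshev's theorem, $E_m\le2^{1-m}$, with equality for the $m+1$ points $\cos(j\pi/m)$. Adding isotopes inside the same momentum range therefore cannot raise the leading term above $2^{1-m}\kappa\delta^m$.

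Suppose the spectra have at most $s$ and $s'$ masses. Either they share a mass or $g\ge1$, so

$$m+1\le n_*\equiv2(s+s')-2 .$$

Hence $4s-2$ isotopes determine up to $s$ unknown masses out of a continuum. The same number governs general catalogs.

**Theorem 2 (general catalogs).** *Fix $N$ and $\omega$. Consider all pairs of scenarios with at most $s\ge1$ and $s'\ge1$ active mechanisms. Let $Z=X-X'$ and*

$$
\|Z\|_\delta=|\mathbf 1^TZ\mathbf 1|+2\delta\|Z\mathbf 1\|_1+\delta^2\|Z\|_1 ,
$$

*where $\|\cdot\|_1$ sums the moduli of the entries. The constants below do not depend on the scenarios.*

*(a) Let $n\ge n_*$. For almost every table $M$ there is $c>0$ with $\max_i|\Delta_i|\ge c\|Z\|_1$. For almost every $u$ in Eq. (3) there is $c>0$ such that, for all small $\delta$,*

$$
c\,\|Z\|_\delta\le\max_i|\Delta_i|\le\|Z\|_\delta . \tag{5}
$$

*(b) Let $n\ge s+s'$. For almost every $u$ there is $C$ such that, for all small $\delta$,*

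$$\|Z\mathbf 1\|_1\le C\big(\delta^{-1}\max_i|\Delta_i|+\delta\|Z\|_1\big).$$

*(c) Let $n<n_*$ and $N\ge s+s'$, with coherent mechanisms. Every neighborhood of the all-ones table contains a nonempty open set of tables for which two nonzero scenarios with no common mechanism have identical rates.*

Since $Z_{aa}=|\eta_a|^2-|\eta_a'|^2$, part (a) identifies both the active mechanisms and their strengths. Equation (5) says that a change in the shares appears in the rates at order $\delta$. A change in the amplitudes at fixed shares appears only at order $\delta^2$.

## V. Separation Analysis

### A. A Sum Rule for $m+1$ Isotopes

Let $Q(t)=\prod_{a\in S\cup S'}(1+\tau_at)$. Then $P=Q^2\Delta$ is a polynomial of degree at most $2k-2$. Its reversal $R(z)=z^{2k-2}P(-1/z)$ satisfies

$$
R(\tau_a)=\big(|\eta_a|^2-|\eta_a'|^2\big)\prod_{b\ne a}(\tau_a-\tau_b)^2, \tag{6}
$$

because all other terms vanish at $z=\tau_a$.

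Choose unshared masses $\theta_0<\dots<\theta_g$ alternately from the two spectra, and take $n=m+1$. The function

$$\frac{P(t)}{\prod_i(t-t_i)\prod_r(1+\theta_rt)}$$

has a denominator of degree $2k$, so its residues sum to zero:

$$
\sum_i\frac{Q(t_i)^2\,\Delta(t_i)}{\prod_{j\ne i}(t_i-t_j)\prod_r(1+\theta_rt_i)}
=(-1)^m\sum_r\frac{R(\theta_r)}{\prod_i(1+\theta_rt_i)\prod_{r'\ne r}(\theta_r-\theta_{r'})}. \tag{7}
$$

If some $\theta_r=0$, the identity follows by continuity.

Both $R(\theta_r)$ and $\prod_{r'\neq r}(\theta_r-\theta_{r'})$ alternate in sign with $r$, while $1+\theta_rt_i>0$. The terms on the right are thus nonzero and of one sign, so the $\Delta(t_i)$ cannot all vanish. This proves Theorem 1(a). ∎

Equation (7) holds at any $\delta$, and its right side contains no phases.

### B. Degenerate Scenarios

Linear algebra alone gives rational functions that agree at $m$ points. The difficulty is to show that both are physical rates.

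Put $z=-1/t$, $s=|S|$ and $q(z)=\prod_{a\in S}(z-\tau_a)$. A coherent rate on $S$ has the form

$$
\gamma=\frac{z^2V(z)}{q(z)^2},\qquad V=|A|^2,\qquad A(z)=\sum_{a\in S}\eta_a\frac{q(z)}{z-\tau_a}. \tag{8}
$$

The polynomial $A$ ranges over all complex polynomials of degree at most $s-1$. Hence $V$ ranges over all real polynomials of degree at most $2s-2$ that are nonnegative on $\mathbb R$. Call the rate *strict* if $V>0$ on $\mathbb R$ and $\deg V=2s-2$. Strictness is an open condition, and it makes every $\eta_a$ nonzero.

**Lemma.** *For disjoint $S$ and $S'$ there are strict rates $\gamma,\gamma'$ whose difference vanishes to order exactly $m$ at $t=0$.*

*Proof. Step 1: construction.* The ordered masses split into $g+1\ge2$ *runs* of consecutive masses from one spectrum. The *hull* of a run is the smallest closed interval containing it. Its *cells* are its masses and the open intervals between its consecutive masses. There are $k+(k-g-1)=m+1$ cells, $I_0<\dots<I_m$.

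Write $\langle\cdot\rangle_j$ for the average over $x\in I_j$, and set

$$e_j(t)=\langle(1+xt)^{-2}\rangle_j .$$

This equals $(1+\tau_at)^{-2}$ for a point and $[(1+\tau_at)(1+\tau_bt)]^{-1}$ for an interval. Its $t^p$ coefficient is $(-1)^p(p+1)\langle x^p\rangle_j$.

For any $l$ cells in increasing order, the determinant of the moments $\langle x^p\rangle_j$ with $p<l$ is an average of positive Vandermonde determinants. As usual for Chebyshev systems [21], Cramer's rule then shows that

$$
\sum_jw_j\langle x^p\rangle_j=0\qquad(p=0,\dots,m-1) \tag{9}
$$

has a solution unique up to scale. Its entries are nonzero and alternate in sign, and $\sum_jw_j\langle x^m\rangle_j\ne0$.

Each run begins and ends with a point cell. We can therefore take $w_j>0$ at all masses of $S$ and $w_j<0$ at all masses of $S'$. Define

$$
\gamma=\sum_{\text{cells of }S}w_je_j,\qquad \gamma'=-\sum_{\text{cells of }S'}w_je_j .
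$$

These equal $z^2V/q^2$ and $z^2V'/q'^2$, with real polynomials $V,V'$ of the allowed degrees. Their difference has order exactly $m$. It remains to prove strictness.

*Step 2: each run has a definite sign outside its hull.* Fix a run with $\ell$ masses and put

$$\varphi(z)=\sum_{j\in\text{run}}w_j\langle(z-x)^{-2}\rangle_j .$$

We claim that $\varphi(z)\ne0$ for real $z$ outside the hull, and that $\sum_{j\in\text{run}}w_j\ne0$.

Suppose one of these fails. On the hull let $f(x)=(z-x)^{-2}$ in the first case and $f=1$ in the second. Let $f=0$ on all other cells. Then $\sum_jw_j\langle f\rangle_j=0$.

The moment vectors in Eq. (9) span the orthogonal complement of $w$. So some polynomial $h$ of degree at most $m-1$ has $\langle h-f\rangle_j=0$ for every $j$. By the mean value theorem, $h=f$ at some point of each cell.

In particular, $h$ has $m+2-2\ell$ zeros outside the hull. If $\ell=1$, this forces $h=0$, although $h=f\neq0$ at the mass of the run.

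If $\ell\ge2$, write $h=BY$, where $B$ is the monic polynomial with those zeros and $\deg Y\le2\ell-3$. Then $Y=1/W$ at $2\ell-1$ points of the hull, where $W=(z-x)^2B$ or $W=B$. By Rolle's theorem, the derivative of $1/W$ of order $2\ell-2$ vanishes somewhere in the hull.

However, $W$ is nonconstant, and its roots $\rho_v$ are real and lie outside the hull. Expanding $W(x)/W(x+\epsilon)=\prod_v[1-\epsilon/(\rho_v-x)]^{-1}$ in $\epsilon$ gives

$$
\Big(\frac1W\Big)^{(p)}(x)=\frac1{W(x)}\;\mathbb E\bigg[\Big(\sum_v\frac{T_v}{\rho_v-x}\Big)^{p}\bigg],
$$

where the $T_v$ are independent unit exponential variables. For even $p$ this is nonzero, which is Hunter's positivity theorem [22]. The contradiction proves the claim.

Near each end of the hull, $\varphi$ is dominated by the double pole at the end mass. Thus $\varphi$ outside the hull, and its limit $\lim_{z\to\infty}z^2\varphi$, are positive for a run of $S$ and negative for a run of $S'$.

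*Step 3: positivity everywhere.* Summing over runs shows that $V>0$ outside the hulls of $S$, that $V'>0$ outside the hulls of $S'$, and that both have full degree.

Now $\Delta=z^2R/(qq')^2$ with $R=Vq'^2-V'q^2$. Since $\Delta$ has order $m$, we have $\deg R=2k-2-m=g$. The signs of the $w_j$ make $R$ positive on $S$ and negative on $S'$. So $R$ has a root in each of the $g$ gaps between runs, and no other roots. It is therefore positive on the hulls of $S$ and negative on those of $S'$.

On a hull of $S$ we already know that $V'>0$, so $Vq'^2=R+V'q^2>0$ there. In the same way, $V'>0$ on the hulls of $S'$. ∎

### C. Necessity and Required Precision

*Proof of Theorem 1(b).* First let the spectra be disjoint. The function $\sum_jw_je_j$ vanishes at $t_1,\dots,t_m$ exactly when its divided differences on $t_1,\dots,t_p$ vanish for $p=1,\dots,m$. As $\delta\to0$, these equations tend uniformly to the rank-$m$ system (9), up to constant factors. They therefore have a solution near $w$, and both rates remain strict.

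If masses are shared and $g\ge1$, assign each shared mass to the spectrum of its nearest unshared neighbor, breaking ties downward. This leaves $k$ and $g$ unchanged. Apply the disjoint case, and then add $\sum_{\text{shared}}(1+\tau_at)^{-2}$ to both rates. By Eq. (8), the results are coherent rates with spectra exactly $S$ and $S'$.

If $g=0$, we may assume $S'\subset S$, and $m=2k-2$ is even. Take any strict $\gamma'$ on $S'$ and put

$$\gamma=\gamma'+\epsilon\,Q^{-2}\prod_{i=1}^m(t-t_i).$$

The added term can be negative only for $|t|\le\delta$, where $\gamma'>0$. For small $\epsilon>0$, Eqs. (6) and (8) show that $\gamma$ is a coherent rate with spectrum $S$. ∎

*Proof of Theorem 1(c).* For the upper bound, take a normalized pair with $\Delta=bt^m+O(t^{m+1})$ and $|b|<\kappa+\epsilon$. Mixing in a small multiple of the Lemma's pair, we may assume both rates are strict.

Let $h(\xi)=\sum_ph_p\xi^p$ be the monic polynomial attaining $E_m$. System (9) has rank $m$, so adding $O(\delta)$ multiples of the $e_j$ sets the $t^p$ coefficient of $\Delta$ to $b\,h_p\delta^{m-p}$ for every $p<m$. The rates stay strict, $\gamma(0)\to1$, and

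$$\Delta(\delta\xi_i)=\big(b\,h(\xi_i)+o(1)\big)\delta^m .$$

After renormalizing, and since $\epsilon$ is arbitrary, $\limsup d/\delta^m\le\kappa E_m$.

For the lower bound, apply Eq. (7) to $m+1$ of the isotopes. Any mass can be chosen as one of the $\theta_r$. For $\delta\le1/2$, every coupling of either scenario therefore obeys

$$
|\eta_a|^2\le C\,\delta^{-m}\max_i|\Delta(t_i)| . \tag{10}
$$

Consider normalized pairs with $\max_i|\Delta(t_i)|=O(\delta^m)$ along a sequence $\delta\to0$. By Eq. (10) the couplings are bounded, so we may assume they converge. The divided differences of $\Delta$ of order $p<m$ are $O(\delta^{m-p})$. The limiting pair thus has $\Delta=O(t^m)$, and its $t^m$ coefficient has modulus at least $\kappa$.

Taylor expansion through order $m$ has a uniform $O(\delta^{m+1})$ remainder. It gives $\max_i|\Delta(t_i)|\ge(\kappa E_m-o(1))\delta^m$, which proves Eq. (4).

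Finally, $\gamma(0)=1$ forces some $|\eta_a|\ge1/|S|$. Equation (10) then bounds $d/\delta^m$ away from zero, so $\kappa>0$. ∎

When $g=1$, the $2k-2$ cells span all pairs $(V,V')$, so the normalized pair is unique. In that case

$$
\kappa=(m+1)\,\frac{\big|\sum_jw_j\langle x^m\rangle_j\big|}{\sum_{\text{cells of }S}w_j}. \tag{11}
$$

### D. General Matrix Elements

We use three facts about semialgebraic sets [23, Secs. 2.8 and 9.3]:

1. Semialgebraic maps do not raise dimension.
2. The points added by taking the closure of a nonempty set form a set of smaller dimension.
3. A set with fibers of dimension at most $e$, over a base of dimension $b$, has dimension at most $b+e$.

*Proof of Theorem 2(a).* Let $\mathcal P$ be a compact semialgebraic set of nonzero polynomials of degree at most two on $\mathbb R^N$, with $\dim\mathcal P<n$. The tuples $(F,v_1,\dots,v_n)$ with $F\in\mathcal P$ and all $F(v_i)=0$ form a set of dimension at most $\dim\mathcal P+n(N-1)<nN$. So for almost every $(v_1,\dots,v_n)$, no member of $\mathcal P$ vanishes at all the $v_i$. By compactness,

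$$
\min_{F\in\mathcal P}\max_i|F(v_i)|>0 . \tag{12}
$$

Each scenario has an irrelevant overall phase. The matrices $Z$ therefore form a semialgebraic cone of dimension at most $(2s-1)+(2s'-1)=n_*$. Those with $\|Z\|_1=1$ form a set of dimension at most $n_*-1$. Applying Eq. (12) to the closure of the corresponding set of forms $v^TZv$ proves the first assertion.

For the second, write $\Delta_i=F_{\delta,Z}(u_i)$, where $u_i$ is row $i$ of $u$ and

$$
F_{\delta,Z}(v)=\mathbf 1^TZ\mathbf 1+2\delta\,v^TZ\mathbf 1+\delta^2v^TZv. \tag{13}
$$

The moduli of the coefficients sum to $\|Z\|_\delta$, which gives the upper bound in Eq. (5).

The pairs $(\delta,F_{\delta,Z}/\|Z\|_\delta)$ with $0<\delta\le1$ and $Z\ne0$ form a bounded semialgebraic set of dimension at most $n_*$. Its limit points at $\delta=0$ do not belong to it. They therefore form a compact set $\mathcal P$ of unit-norm polynomials with $\dim\mathcal P\le n_*-1$.

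Equation (12) holds on this $\mathcal P$ for almost every $u$. If the lower bound in Eq. (5) failed for such a $u$, a subsequence with $\delta\to0$ would converge to a member of $\mathcal P$ vanishing at all the $u_i$. This is impossible. ∎

*Proof of Theorem 2(b).* The vector $y=Z\mathbf 1$ is supported on a set $T$ of at most $s+s'$ mechanisms. Fix $a_0\in T$. The first two terms of Eq. (13) equal

$$
(1+2\delta u_{ia_0})\sum_ay_a+2\delta\sum_{a\ne a_0}(u_{ia}-u_{ia_0})\,y_a .
$$

For almost every $u$, and for each of the finitely many $T$, the vectors $\mathbf 1$ and $(u_{ia}-u_{ia_0})_i$ with $a\in T\setminus\{a_0\}$ are independent in $\mathbb R^n$. They remain uniformly independent when $\mathbf 1$ is replaced by $(1+2\delta u_{ia_0})_i$ with $\delta$ small. The displayed expression thus has modulus at least $c\delta\|y\|_1$ in some isotope. The last term of Eq. (13) is at most $\delta^2\|Z\|_1$ in modulus. ∎

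*Proof of Theorem 2(c).* Choose disjoint spectra of sizes $s$ and $s'$ with $g=1$, so that $m=n_*-1$. For small $\delta$, the table (2) is arbitrarily near the all-ones table, and Section V.C gives strict rates that agree in $m$ isotopes.

In Eq. (8), choose $A$ with all its roots in the upper half-plane. It is then coprime to its conjugate polynomial $\bar A$. A variation $\dot A$ with $\bar A\dot A+A\bar{\dot A}=0$ must be an imaginary multiple of $A$. So the derivative of $\eta\mapsto V$ has full rank $2s-1$, and likewise for $\eta'\mapsto V'$.

The linear map $(V,V')\mapsto(\Delta(t_i))_{i\le m}$ is onto, by the rank argument of Section V.C. The implicit function theorem now gives a solution of $\Delta_1=\dots=\Delta_m=0$, with all $s+s'$ couplings nonzero, for every nearby table. Deleting rows or adding arbitrary columns preserves both openness and the degeneracy. ∎

This failure is typical of large catalogs. Draw the columns of $M$ independently from a density that is positive near the all-ones column. Each block of $s+s'$ columns is then degenerate with some probability $\pi_0>0$. With $n<n_*$, the probability of having no degeneracy is at most $(1-\pi_0)^{\lfloor N/(s+s')\rfloor}$. With $n\ge n_*$, it is one.

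### E. Tabulated Requirements

Table I applies Theorem 1 to four comparisons.

**Table I.** Number of isotopes required, and the largest leading-order separation $2^{1-m}\kappa\delta^m$ available from any number of isotopes. The symbol $N(\mu)$ denotes a sterile neutrino of mass $\mu$.

| Spectra compared | $k$ | $g$ | Isotopes | Separation | $\delta=0.076$ | $\delta=0.20$ |
|---|---|---|---|---|---|---|
| light vs. heavy | 2 | 1 | 2 | $4\delta$ | 0.3 | 0.8 |
| $N(p_0)$ vs. light + heavy | 3 | 2 | 3 | $\delta^2$ | 0.006 | 0.04 |
| light vs. $N(p_0)$ + heavy | 3 | 1 | 4 | $3\delta^3$ | 0.0013 | 0.024 |
| light + $N(p_0/\sqrt2)$ vs. $N(\sqrt2p_0)$ + heavy | 4 | 1 | 6 | $\frac{16}{81}\delta^5$ | $5\times10^{-7}$ | $6\times10^{-5}$ |

In the first row, $(1+t)^{-2}-(1-t)^{-2}=-4t+\dots$ gives $\kappa=4$. In the second, matching a constant rate through first order leaves $|1+i\lambda t|^2/(1-t^2)^2=1+(2+\lambda^2)t^2+\dots$ with $\lambda$ real, so $\kappa=2$.

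The third row follows from the identity

$$
\left|\frac{-1+2i}{1-t}+2-2i\right|^2-\frac1{(1+t)^2}=\frac{4t^3(3+2t)}{(1-t^2)^2}, \tag{14}
$$

which gives $\kappa=12$. For the fourth, take

$$\gamma(t)=\left|\frac1{1+t}+\frac{\sqrt3\,e^{5\pi i/6}}{1+t/3}\right|^2 .$$

Then

$$
\gamma(t)-\gamma(-t)=-\frac{256}{81}\,\frac{t^5}{(1-t^2)^2(1-t^2/9)^2}, \tag{15}
$$

so $\kappa=256/81$.

Neither example needs large cancellations. In each, one scenario has a light-neutrino amplitude as large as the total at $t=0$, and the other has none. For the six isotopes of Section II.B, their rates differ by less than 0.6% of the reference rate in Eq. (14), and by less than $10^{-5}$ in Eq. (15).

## VI. Conclusions

The question posed in Ref. [2] has a sharp answer without assuming a single mechanism. For generic matrix elements and a finite catalog of any size:

- Two isotopes distinguish single mechanisms.
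- Four distinguish a single mechanism from every interfering pair.
- Six identify an arbitrary pair, and $4s-2$ identify $s$ mechanisms.

For neutrino exchange described by Eq. (2), these numbers suffice for a continuum of masses and for any isotopes with distinct $p_i$. Theorem 1 also gives the exact count for each pair of spectra at small $\delta$. For example, four isotopes in principle fix the mass of one sterile neutrino interfering with the light ones.

Precision is the harder requirement. Uncertainties comparable to those of Ref. [2] can separate pure light from pure heavy exchange. With four isotopes and bounded couplings, errors small compared with $\delta$ also give the shares of an unknown pair, up to $O(\delta)$. Determining the amplitudes themselves requires errors of order $\delta^2$ or smaller. This limit holds for every coherent table of the form (3), because the couplings $(1-i\lambda,\,i\lambda)$ and $(1,0)$ give rates that differ by only $\lambda^2\delta^2(u_{i1}-u_{i2})^2$.

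These results have three limitations:

1. The interpolating formula is accurate only to about 20–25% at intermediate masses [4]. The small entries of Table I show that half-lives cannot resolve those spectra within this formula, and they are not forecasts for real nuclei.
2. The constants in Theorem 2 depend on the table, and we have not evaluated them.
3. Theorem 2(c) does not exclude particular tables for which fewer isotopes suffice.

A program of three or four isotopes thus remains well suited to asking which mechanism carries the rate. Establishing the full set of interfering amplitudes needs more isotopes and much higher precision, or observables other than half-lives.
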